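\documentclass{amsart}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}
\newtheorem{exmp}{Example}

\begin{document}

\title[An Elementary Proof of Biautomaticity]
{An Elementary Proof that Three-generator Artin Groups of Large Type
are Biautomatic}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In this article we give an elementary proof of the theorem of Brady
and McCammond that every $3$-generator Artin group of large type is
biautomatic and is the fundamental group of a non-positively curved
$2$-complex. The biautomatic structure comes directly from three
rules for rewriting words of length two. No disc diagrams, systolic
geometry or Garside theory are needed.
\end{abstract}

\maketitle

\section{Introduction}

In this article we write down a biautomatic structure for the
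$3$-generator Artin groups of large type and verify it by hand. These
are the groups
\[
G_{m,n,p}=\langle\, a,b,c \mid (a,b)_m=(b,a)_m,\ (b,c)_n=(c,b)_n,\
(c,a)_p=(a,c)_p \,\rangle ,
\]
where $(a,b)_k$ is the alternating word $aba\ldots$ of length $k$, and
where $m,n,p\geq 3$, as we assume throughout.

Brady and McCammond \cite{bm} found a presentation of $G_{m,n,p}$
whose $2$-complex is built from equilateral triangles and is
non-positively curved. To conclude that the group is biautomatic they
invoke a theorem of Gersten and Short \cite{gs}. Most of the work
lies in that theorem, whose proof counts curvature in disc diagrams,
describes all geodesics, and then selects a regular family of them
which fellow travel. The later proofs \cite{ho,hh} rely instead on
the biautomaticity of systolic groups or of Garside groups.

We keep the presentation of \cite{bm} and remove the need for any such
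theorem. Once three generators are inverted, all of the relators are
positive words, and the signs of the letters tell us which way to push
a path across a pair of adjacent triangles. Uniqueness of the
resulting normal forms comes down to a table with four rows
(Lemma~\ref{normal}), and fellow travelling to an induction of one
paragraph (Lemma~\ref{zigzag}). Apart from the usual fellow traveller
description of biautomaticity, we quote only Newman's lemma and, for
the statement about curvature, the link condition. The last section
treats more generators and discusses related work.

\section{The Presentation}

Consider the three cyclically ordered lists
\[
(a,b,d_3,\ldots,d_m),\qquad (b,c,e_3,\ldots,e_n),\qquad
(c,a,f_3,\ldots,f_p),
\]
and three further letters $x$, $y$, $z$, called their respective
\emph{hubs}. A list together with its hub is a \emph{block}. Let $S$
be the set of all of these letters. The presentation $I_{m,n,p}$ has
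generating set $S$, and it has a relator $hst$ whenever $t$ is the
successor of $s$ in the list with hub $h$. This is the presentation
of \cite{bm} with $x$, $y$ and $z$ replaced by their inverses.

\begin{lem}\label{presentation}
The group presented by $I_{m,n,p}$ is $G_{m,n,p}$.
\end{lem}

\begin{proof}
Put $d_1=d_{m+1}=a$ and $d_2=b$. After we use the relator $xab$ to
eliminate $x$, the relations of the first block are $d_jd_{j+1}=ab$
for $2\leq j\leq m$. Let $w_j$ be the alternating word in $a$ and $b$
of length $j$ which ends in $b$, with $w_0$ empty. Then
$d_2=w_0^{-1}w_1$ and $w_j=w_{j-2}ab$, so the relations become, one
after another, $d_{j+1}=w_{j-1}^{-1}w_j$. For $j<m$ this eliminates
$d_{j+1}$. For $j=m$ it says that $w_{m-1}a=w_m$, which is the
relation $(a,b)_m=(b,a)_m$. The other two blocks are treated in the
same way.
\end{proof}

\section{The $2$-Complex}

Let $K_{m,n,p}$ be the presentation complex of $I_{m,n,p}$, with every
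$2$-cell a unit equilateral triangle. As a metric complex it is the
one in \cite{bm}, since we have only reversed the direction of three
edges. The \emph{corners} of a relator $stu$ are the words $st$, $tu$
and $us$. We say that $t$ \emph{follows} $s$ if $st$ is a corner of
some relator. The next lemma is the link computation of \cite{bm},
stated in terms of words.

\begin{lem}\label{corners}
{\rm (i)} No word occurs twice as a corner.
{\rm (ii)} Two distinct letters of $S$ have at most one common
follower.
\end{lem}

\begin{proof}
The corners coming from the block with hub $h$ are $hs$, $sh$ and
$ss'$, where $s$ runs through the list and $s'$ is its successor.
Each occurs once. Two blocks share only one letter, so a corner
belongs to only one block. This proves (i). It also shows that,
within one block, the only common follower of $h$ and $s$ is $s'$, and
the only common follower of two letters of the list is $h$.

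Suppose that $s\neq t$ have common followers $u\neq v$. No letter
follows itself, so $s,u,t,v$ are the four distinct vertices of a
square whose sides are the corners $su$, $tu$, $tv$, $sv$. We have
just seen that the sides cannot all belong to one block. Nor can they
belong to exactly two, for these blocks would share two vertices of
the square. Hence the block changes at three or more vertices. The
only letters in more than one block are $a$, $b$ and $c$, so these are
three vertices of the square, and they are necessarily consecutive.
The middle one follows both of the others or is followed by both.
This is impossible: as $m,n,p\geq 3$, the only corners in these
letters are $ab$, $bc$ and $ca$.
\end{proof}

\section{The Normal Forms}

We call the letters $s\in S$ \emph{positive} and their formal inverses
$\bar s$ \emph{negative}, and we write $1$ for the empty word. Let
$T$ be the set of cyclic permutations of the relators.

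\begin{defn}[Normal words]
A word is \emph{normal} if none of the following rules applies to any
of its subwords.
\begin{align}
\bar s s&\to 1 &&\text{for } s\in S,\label{cancel}\\
st\to\bar u,\qquad \bar t\bar s&\to u &&\text{for } stu\in T,
\label{triangle}\\
s\bar t&\to\bar u v &&\text{for } swu,\ twv\in T.\label{rhombus}
\end{align}
In rule \eqref{rhombus} we allow $s=t$.
\end{defn}

The rules are identities in $G_{m,n,p}$; for the last one,
$st^{-1}=(sw)(tw)^{-1}=u^{-1}v$. Conversely, every $s\in S$ begins
some $stu\in T$, and the rules give $s\bar s\to\bar uu\to 1$ and
$stu\to\bar uu\to 1$. Thus two words are equivalent under the rules
exactly when they represent the same group element. Notice also that
inverting both sides of a rule produces a rule. In particular, the
inverse of a normal word is normal.

\begin{exmp}
When $m=3$, the set $T$ contains $abx$, $bd_3x$ and $xd_3a$. The two
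sides of the braid relation are rewritten as $aba\to\bar xa$ and
$bab\to b\bar x\to\bar xa$.
\end{exmp}

\begin{lem}\label{normal}
Each element of $G_{m,n,p}$ is represented by exactly one normal word,
and this word is geodesic.
\end{lem}

\begin{proof}
Every rule either shortens a word or keeps its length and moves a
negative sign to the left. So rewriting always stops, and it carries
a geodesic word to a geodesic normal word. By Newman's lemma
\cite{newman}, a terminating system has a unique irreducible word in
each equivalence class provided that, whenever a word can be rewritten
in one step in two ways, the two results can be rewritten to a common
word. This condition is clear when the two rules act on disjoint
subwords.

Suppose that they act on the same two letters. By
Lemma~\ref{corners}(i), the left side of \eqref{triangle} determines
its right side. The same is true of \eqref{rhombus} when $s\neq t$,
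since (ii) determines $w$ and then (i) determines $u$ and $v$. When
$s=t$, every possible right side has the form $\bar uu$ by (i), and
this rewrites to $1$.

It remains to consider a word of three letters, with one rule acting
on the first two and another on the last two. After inverting the
word if necessary, at least two of its letters are positive, which
leaves four patterns of signs. In each row below, the chain begins
with one of the two results and ends with the other. The letters need
not be distinct.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|l|l}
\text{word}&\text{members of }T&\text{chain}\\ \hline
\bar sst & stu & \bar s\bar u\to t\\
s\bar tt & swu,\ twv & \bar uvt\to\bar u\bar w\to s\\
rst & rsq,\ stu & r\bar u\to\bar qt\\
rs\bar t & rsq,\ swu,\ twv & r\bar uv\to\bar qwv\to\bar q\bar t
\end{array}
\]
Every arrow is an instance of \eqref{triangle} or \eqref{rhombus} for
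cyclic permutations of the words in the middle column.
\end{proof}

Let $d$ be the word metric on $G_{m,n,p}$ with respect to $S$. A
\emph{normal path} is a path in the Cayley graph whose label is a
normal word. We write $\alpha_0,\alpha_1,\ldots$ for the vertices of
a path $\alpha$, repeating the last vertex forever. There is a unique
normal path from any vertex to any other, and subpaths and reverses of
normal paths are normal.

\begin{lem}\label{zigzag}
Let $\alpha$ and $\beta$ be normal paths which end at the same vertex,
and suppose that $\beta_0=\alpha_0s$ for a positive letter $s$. Then
consecutive terms of the sequence
$\alpha_0,\beta_0,\alpha_1,\beta_1,\ldots$ are at distance at most
$2$.
\end{lem}

\begin{proof}
We induct on the sum of the lengths of the two paths. Let $U$ be the
label of $\alpha$. If $\bar sU$ is normal, then it is the label of
$\beta$, so $\beta_{i+1}=\alpha_i$ for all $i$ and the claim is clear.
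Otherwise a rule applies to the first two letters of $\bar sU$. Since
the first of them is negative, the rule replaces them by $1$ or by a
positive letter $u$. In the former case $\alpha_1=\beta_0$, so
$\alpha_{i+1}=\beta_i$ for all $i$ by uniqueness, and again the claim
is clear. In the latter case $\alpha_1=\beta_0u$, and the inductive
hypothesis applies to $\beta$ and the path $\alpha_1,\alpha_2,\ldots$,
in that order. Their sequence is ours with the first term deleted.
\end{proof}

\section{The Main Result}

We recall two standard facts. A finite piecewise Euclidean
$2$-complex is non-positively curved if every embedded loop in the
link of a vertex has length at least $2\pi$ \cite[II.5.2 and
II.5.6]{bh}. A regular language over a finite symmetric generating
set, containing one word for each group element, is a biautomatic
structure if there is a constant $C$ with the following property: two
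paths $\alpha$ and $\beta$ labeled by words of the language, which
start at most $1$ apart and end at most $1$ apart, satisfy
$d(\alpha_i,\beta_i)\leq C$ for all $i$ \cite[Lemma~2.5.5]{epstein}.

\begin{thm}[Brady--McCammond]\label{main}
For all $m,n,p\geq 3$, the complex $K_{m,n,p}$ is non-positively
curved and its fundamental group $G_{m,n,p}$ is biautomatic.
\end{thm}

\begin{proof}
The link of the vertex of $K_{m,n,p}$ is a bipartite graph. Its
vertices are the heads and the tails of the generators, and each
corner $st$ gives an edge of length $\pi/3$ from the head of $s$ to
the tail of $t$. The two parts of Lemma~\ref{corners} exclude
embedded loops with two and with four edges, so the link condition
holds.

The normal words form a regular language because they are defined by
finitely many forbidden subwords, and by Lemma~\ref{normal} there is
one for each group element. Let $\alpha$ and $\beta$ be normal paths.
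If they end together and start at adjacent vertices, then
Lemma~\ref{zigzag} applies to them in one order or the other, and
$d(\alpha_i,\beta_i)\leq 2$.

Next suppose that they start together and end at adjacent vertices.
They are geodesics, so we may take their lengths to be $k$ and
$k+\epsilon$ respectively, with $\epsilon\in\{0,1\}$. The previous
case, applied to the reversed paths, gives
$d(\alpha_i,\beta_{i+\epsilon})\leq 2$ for $0\leq i\leq k$. For $i>k$
both paths have ended. Hence $d(\alpha_i,\beta_i)\leq 3$ for all $i$.

In general, compare $\alpha$ and $\beta$ with the normal path from the
start of $\alpha$ to the end of $\beta$. This shows that $C=5$ will
do.
\end{proof}

\begin{rem}
The proof of biautomaticity made no use of the curvature of
$K_{m,n,p}$. It also shows that the biautomatic structure is
geodesic, is closed under inversion, and consists of the irreducible
words of a finite complete rewriting system.
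\end{rem}

\section{Generalizations}

The same proof covers the larger class of groups in
\cite[Theorem~7]{bm}. Let $\Gamma$ be a finite simple graph whose
edges are labeled by integers at least $3$. Its Artin group
$G_\Gamma$ is generated by the vertices, with the relation
$(a,b)_k=(b,a)_k$ for each edge $\{a,b\}$ labeled $k$. Orient the
edges, and give an edge from $a$ to $b$ labeled $k$ its own block,
consisting of a list $(a,b,d_3,\ldots,d_k)$ and a hub, where all
letters other than $a$ and $b$ are new. The proof of
Lemma~\ref{presentation} shows that the resulting triangle complex
$K_\Gamma$ has fundamental group $G_\Gamma$.

\begin{thm}[Brady--McCammond]
Suppose that every triangle of $\Gamma$ is a directed cycle, and that
the directions of the edges do not alternate around any cycle of
length $4$. Then $K_\Gamma$ is non-positively curved and $G_\Gamma$
is biautomatic.
\end{thm}

\begin{proof}
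Two blocks share at most one letter, and a shared letter is a vertex
of $\Gamma$. So the proof of Lemma~\ref{corners} is unchanged up to
the point where the block is found to change at three or four vertices
of the square. These vertices form a cycle in $\Gamma$. A corner
$st$ whose letters are both vertices of $\Gamma$ is an edge directed
from $s$ to $t$. The cycle is therefore a triangle with a source or a
sink, or an alternating cycle of length $4$, and both are excluded.

The remaining arguments used only Lemma~\ref{corners} and the fact
that every generator occurs in a relator. The latter fails just for
an isolated vertex $s$ of $\Gamma$, and then we add the rule
$s\bar s\to 1$. The only new overlaps are $s\bar ss$ and its inverse,
on which the two rules give the same result.
\end{proof}

\begin{rem}
Our rules depend on the relators being positive words. We have not
reproved the theorem of Gersten and Short for arbitrary triangle
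complexes.
\end{rem}

Several of the ideas above come from earlier work. The presentation
and the complex are due to Brady and McCammond, and counting the
blocks met by a square is their argument with local pieces
\cite[Lemma~5]{bm}. Moving a path across one triangle or two is a
familiar device in triangle complexes; see Levitt and McCammond
\cite{lm}, who justify such moves with disc diagrams. Positive
triangular presentations whose link is the incidence graph of a
projective plane, and their normal forms, were studied by Cartwright,
Mantero, Steger and Zappa \cite{cmsz}. Cartwright and Shapiro
\cite{cs} obtained geodesic, symmetric automatic structures for those
groups, which act on buildings.

The other model for our rules is the greedy normal form of Garside
theory. Its description by rules of length two is studied by Dehornoy
and Guiraud \cite{dg}, and Charney \cite{charney} used a version
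closed under inversion for Artin groups of finite type. The closest
work in this direction is that of Haettel and Huang \cite{hh}. They
show that $G_{m,n,p}\times\mathbf{Z}$ is a Garside group, hence
biautomatic \cite{dehornoy}, and they pass to $G_{m,n,p}$ by Mosher's
theorem on central quotients \cite{mosher}. Finally, Huang and Osajda
\cite{ho} proved that all Artin groups of large type are systolic, and
hence biautomatic by \cite{js}. Their theorem includes graphs with no
orientation of the kind required here, which our argument does not
reach.

\end{document}
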